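# Identifying Linear Causal Models under Both Hidden Confounding and Selection Bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidden confounding and selective sampling often affect the same data. When both are present, existing methods for learning an unknown causal structure give partial graphical information rather than causal coefficients. In this paper, we determine what changes in noise variances reveal about a linear structural equation model in this setting. The idiosyncratic noise is normal, the confounder has an arbitrary law, and units are retained with an arbitrary unknown probability depending on their observed values. Under generic conditions, each column of the total-effect matrix is identified up to one scalar, and this scalar is absent unless the confounder of that equation is normal. The remaining ambiguity is attained. Four environments suffice for a broad class of confounders, and three do not. For every confounder law, $2p+2$ generic environments suffice, where $p$ is the number of variables. An acyclic model is fully identified if no confounder is normal, and otherwise the effects of all but at most two variables are generically identified. For normal confounders, we also give a root-$n$ consistent estimator that never estimates the selection function.

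## 1 Introduction

Causal discovery seeks the graph and coefficients of the mechanism that generated the data. In practice, some common causes go unmeasured, and the recorded units are often not a random sample. Volunteers in biobanks and cells passing quality control in gene expression studies are familiar examples. Confounding and selection both create associations that no causal edge explains.

Data from several environments offer a remedy for confounding. If noise variances change while the confounder does not, differences of covariance matrices are free of confounding. Selection destroys this cancellation, since it distorts the moments of each environment differently. This leaves a basic question: can causal directions and effects be recovered when the graph, the confounding and the selection mechanism are all unknown?

### 1.1 Related work

The FCI algorithm allows both biases and returns a partial ancestral graph (Spirtes et al., 1995; Zhang, 2008). Interventional data give further graphical information (Luo et al., 2025a,b; Hou et al., 2026), and mechanism shifts can reveal which variables are affected by each bias (Nanavati et al., 2026). Dai et al. (2025) pointed out the lack of tools beyond conditional independence for this setting. They derived rank constraints for linear Gaussian models with selection through linear indices. These works address graphical structure and do not identify the structural coefficients.

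Stronger conclusions are available without confounding. Zhang et al. (2016) treated selection on the outcome, and Qiu et al. (2026a) gave conditions for identifying average treatment effects. Qiu et al. (2026b) identified additive noise models from truncated data. They exclude the linear Gaussian case and leave nondeterministic selection for future work.

Without selection, heteroscedasticity identifies confounded linear systems (Rigobon, 2003; Lewbel, 2012). The closest result to ours is that of Rothenhäusler et al. (2015), who showed that three environments with unknown shift interventions generically identify a confounded linear model. We use their joint diagonalization of matrix differences, applied to matrices that are unaffected by selection.

We also use the cancellation of a sampling weight in density ratios. This device is classical in case-control studies (Prentice and Pyke, 1979). Andrews and Kasy (2019) combined it with variation in normal noise to identify publication bias, for a scalar variable with known standard errors ranging over an interval. Our noise covariances are unknown, multivariate and finite in number.

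### 1.2 Our contributions

We answer the question above for linear models with normal idiosyncratic noise. To our knowledge, this is the first identification of an unknown causal graph and its coefficients under both unrestricted hidden confounding and unrestricted selection on the observed variables.

First, we describe the ambiguity that remains (Theorem 1). It consists of one scalar for each equation whose confounder is normal. We also show that the number four in this theorem cannot be reduced.

Second, we derive the consequences for directed acyclic graphs (Theorem 2). For normal confounders, we construct an estimator that recovers the graph consistently and is asymptotically normal (Theorem 3).

### 1.3 Organization

Section 2 defines the model, Section 3 develops the identification theory, and Section 4 treats estimation. Section 5 discusses limitations. All proofs are in the Supplement.

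We write $\phi_\Sigma$ for the centered normal density and $\gamma*N(\nu,\Sigma)$ for the density of a normal convolution. The Fourier transform is $\mathcal F\gamma(z)=\int e^{iz^Tx}\gamma(dx)$, and $\Psi_*\gamma$ is the image of a measure under a map $\Psi$. The unit vectors are $e_j$, and $\succ$ is the positive definite order. Degenerate normal laws, including constants, count as normal.

## 2 Causal graphical model

Let $Y\in\mathbb R^p$ with $p\ge2$. In environment $k=0,\dots,K$,

$$Y=V^TY+U+\xi_k,\qquad \xi_k\sim N(m_k,T_k),\qquad T_k=\operatorname{diag}(t_{k1},\dots,t_{kp})\succ0. \tag{1}$$

The confounder $U$ is independent of $\xi_k$. Its law is arbitrary and is the same in all environments. The matrix $V$ has zero diagonal, and $V_{ij}\neq0$ encodes the edge $Y_i\to Y_j$. Cycles are allowed as long as $A=(I-V^T)^{-1}$ exists. In an acyclic model, the column $a_j$ of $A$ lists the total effects of $Y_j$. The environment may change the mean and variance in every equation, so it is not a valid instrument.

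Let $u_k$ be the density of $Y$ under (1). A unit is retained with probability $s(Y)$, where $s:\mathbb R^p\to[0,1]$ is measurable and not almost everywhere zero. We observe only the densities

$$f_k=\frac{s\,u_k}{\int s\,u_k},\qquad k=0,\dots,K. \tag{2}$$

A model $\mathcal M$ consists of $V$, the law of $U$, the pairs $(m_k,T_k)$ and $s$, all unknown. Two models are *equivalent* if they give the same $f_0,\dots,f_K$. Primes refer to a second model $\mathcal M'$.

Call $r\in\mathbb R^p$ a *normal direction* of a random vector $X$ if $X\overset d=G+W$, where $G$ is normal, $W$ is independent of $G$, and $r^TW=0$. By Lemma S2, these directions form a subspace and one decomposition serves all of them. Fix such a decomposition $U\overset d=G+W$ and put

$$J=\{j:e_j\text{ is a normal direction of }U\},\qquad \Omega=\operatorname{cov}(G)+T_0,\qquad H=A\Omega .$$

If $U$ is normal, then $J=\{1,\dots,p\}$. If no $U_j$ is normal, then $J=\emptyset$. For $j\in J$, the column $h_j$ of $H$ does not depend on the decomposition. When second moments exist, it equals $\operatorname{cov}(Y,U_j+\xi_{0j})$ in environment 0 before selection.

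## 3 Causal identification theory

Section 3.1 states the results. We then explain the two stages of the argument, which concern the selection function (Section 3.2) and the causal coefficients (Section 3.3).

### 3.1 Identification conditions and main results

Each $u_k$ is a normal convolution and therefore extends to an entire function on $\mathbb C^p$.

**Assumption 1.** The common zero set of $u_0,\dots,u_K$ in $\mathbb C^p$ contains no complex hypersurface.

This plays the role of the no-common-root condition in ARMA models, and it excludes no confounder law.

**Proposition 1.** Assumption 1 holds if $U$ is normal. For any law of $U$, it holds for almost every $m_1$ when the other parameters are fixed, and likewise for almost every $T_1$.

**Assumption 2.** We have $K\ge3$. For each $j$, the variances $t_{0j},\dots,t_{3j}$ are distinct, and the $p$ cross-ratios

$$\chi_j=\frac{(t_{2j}-t_{1j})(t_{3j}-t_{0j})}{(t_{3j}-t_{1j})(t_{2j}-t_{0j})}$$

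are distinct from one another.

Assumption 2 holds for almost all variances.

Call a random vector $W_*$ *rough* if, for a dense set of $z\in\mathbb R^p$,

$$\limsup_{\tau\to\infty}\tau^{-2}\log\bigl|\mathbb E\,e^{i\tau z^TW_*}\bigr|=0.$$

Similar conditions are used in deconvolution with an unknown noise level (Butucea and Matias, 2005). Failure at $z$ forces $z^TW_*$ to have an entire density, so bounded vectors and vectors with an atom are rough. So are linear images of independent Laplace, gamma or non-normal stable variables.

We consider three cases.

- **(a)** $U$ is normal.
- **(b)** $U$ is the sum of a normal vector and an independent rough vector, and $T_1\succ T_0$.
- **(c)** $U$ is arbitrary, $K\ge2p+1$, and $(m_1,\dots,m_K)$ lies outside a Lebesgue-null set. This set depends only on $V$, the law of $U$, $m_0$ and the $T_k$.

**Theorem 1.** Let $\mathcal M$ satisfy Assumptions 1 and 2 and one of (a)–(c).

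(i) Let $\mathcal M'$ be any equivalent model satisfying Assumption 1. Up to the order and scale of its columns,

$$A'=A(I+\Omega D),\qquad D=\operatorname{diag}(\delta_1,\dots,\delta_p),\qquad \delta_j=0\ \text{ for } j\notin J. \tag{3}$$

If $J=\emptyset$, then also $s'(y)=c\,s(y)e^{-b^Ty}$ almost everywhere, for some $c>0$ and $b\in\mathbb R^p$.

(ii) Conversely, every sufficiently small $D\succeq0$ of the form (3) is attained by an equivalent model satisfying Assumption 1. If $s$ has bounded support, the sign restriction is unnecessary.

Thus the $j$th column is determined within the family $a_j+\delta_jh_j$. Cases (a) and (b) use only four environments, whatever the dimension. The three that suffice without selection are no longer enough.

**Proposition 2.** Let $K=2$, $V=0$, $U=0$, $T_1\succ T_0$ and $T_2\succ T_0$. For every $s$, there is an equivalent model, possibly cyclic, that has a normal confounder and violates (3).

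In acyclic models, the zeros of $A$ remove most of the ambiguity under a faithfulness condition.

**Assumption 3.** For each $j\in J$, either $h_j$ is a multiple of $a_j$, or all entries of $h_j$ are nonzero and the nonzero ratios among $A_{1j}/H_{1j},\dots,A_{pj}/H_{pj}$ are distinct.

The first alternative covers unconfounded equations. For any $V$, the second fails only when $\Omega e_j$ lies in one of finitely many hyperplanes.

**Theorem 2.** In the setting of Theorem 1(i), suppose that both models are acyclic.

(i) If $J=\emptyset$, then $V'=V$.

(ii) If $\mathcal M'$ satisfies Assumption 3, then every variable that has at least two non-descendants among the other variables in $\mathcal M$ has the same direct and total effects in both models. At most two variables lack this property. If none does, then $V'=V$.

**Example 1.** Let $p=2$ and $Y_1\to Y_2$. Suppose first that $U=(\lambda_1L,\lambda_2L)^T$ for a nondegenerate binary variable $L$, with $\lambda_1\lambda_2\ne0$. Then $J=\emptyset$, and four generic environments with $T_1\succ T_0$ identify the direction and size of the effect.

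Suppose instead that $U$ is normal with $\Omega_{12}\neq0$. Taking $D=\delta e_1e_1^T$ in Theorem 1(ii) gives an equivalent acyclic model with

$$V'_{12}=V_{12}+\frac{\delta\,\Omega_{12}}{1+\delta\,\Omega_{11}}.$$

No number of environments identifies the effect. Hence the exceptional variables in Theorem 2(ii) do occur.

### 3.2 Identification of the selection function

The ratios $f_k/f_0$ do not involve $s$. Assumption 1 rules out cancellation between their numerators and denominators, which reduces the unknown function $s$ to finitely many parameters.

**Proposition 3.** If two equivalent models satisfy Assumption 1, there is a real quadratic

$$q(y)=-\tfrac12y^TSy+b^Ty,\qquad S=S^T,$$

such that $u'_k\propto e^qu_k$ for all $k$, and $s'\propto se^{-q}$ almost everywhere.

The next result is the main step. It shows that selection can imitate confounding only along normal directions.

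**Proposition 4.** In each of the cases (a)–(c), the matrix $S$ in Proposition 3 satisfies $SAW=0$ almost surely.

In case (b), a violation would give an affine map that increases the mass of some set without bound. In case (c), a linear dependence among the second model's shift parameters yields a first-order differential equation for a characteristic function, and this equation forces normality.

### 3.3 Identification of causal effects and directions

Put $\Sigma_k=A\{\operatorname{cov}(G)+T_k\}A^T$ and $\Delta_k=T_k-T_0$. Once $SAW=0$, multiplication by $e^q$ adds $S$ to every $\Sigma_k^{-1}$. It therefore preserves the matrices

$$M_k:=(\Sigma_0^{-1}-\Sigma_k^{-1})^{-1}=\Sigma_0+\Sigma_0(\Sigma_k-\Sigma_0)^{-1}\Sigma_0=H(\Omega^{-1}+\Delta_k^{-1})H^T,\qquad k=1,2,3. \tag{4}$$

These have the form of covariance matrices in a confounded system without selection. The confounding term $\Omega^{-1}$ cancels from their differences, and

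$$(M_1-M_2)(M_1-M_3)^{-1}=H\operatorname{diag}(\chi_1,\dots,\chi_p)H^{-1}. \tag{5}$$

Hence $H$ is recovered up to the order and scale of its columns, and $\Omega^{-1}$ is then recovered up to its diagonal. Since $A=H\Omega^{-1}$, this leads to (3).

**Proposition 5.** Let $\mathcal M$ satisfy Assumption 2. Suppose that $u'_k\propto e^qu_k$ for all $k$ and that $SAW=0$. After reordering and rescaling the columns of $A'$, equation (3) holds and $S=-A'^{-T}DA^{-1}$. If $\delta_j\ne0$, the corresponding equation of $\mathcal M'$ belongs to $J'$, and its column of $H'$ is a multiple of $h_j$.

## 4 Estimation methodology

We now take $U$ normal and $K=3$. The data are $n$ independent pairs $(E,Y)$, where $\mathbb P(E=k)>0$ and $Y$ has density $f_k$ given $E=k$.

### 4.1 Estimating causal effects and directions

The log odds of environment $k$ against environment 0 are quadratic in $y$ with Hessian $M_k^{-1}$, whatever $s$ is. This suggests the following procedure.

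**Algorithm 1.**

1. Fit a multinomial logistic regression of $E$ on the monomials of degree at most two in $Y$. Let $\hat M_k$ be the inverse Hessian of the $k$th fitted log odds.
2. Let $\hat H$ contain the eigenvectors of $(\hat M_1-\hat M_2)(\hat M_1-\hat M_3)^{-1}$, each with first entry one. Put $r_{ij}=(\hat M_1\hat H^{-T})_{ij}/\hat H_{ij}$.
3. For each $j$, let $N_j$ contain those $i$ for which $|r_{ij}-r_{i'j}|\le n^{-1/3}$ for some $i'\ne i$. Let $\bar r_j$ be the average of $r_{ij}$ over $N_j$. Set $\tilde A_{ij}=0$ for $i\in N_j$, and $\tilde A_{ij}=(r_{ij}-\bar r_j)\hat H_{ij}$ otherwise.
4. Reorder and rescale the columns of $\tilde A$ to obtain $\hat A$ with unit diagonal. Return $\hat V=I-\hat A^{-T}$ and the edge set $\{(i,j):|\hat V_{ij}|>n^{-1/3}\}$.

If a step is undefined, return $\hat V=0$ and the empty graph.

### 4.2 Theoretical guarantees

**Theorem 3.** Suppose that the model is acyclic, $U$ is normal, Assumption 2 holds, and the second alternative of Assumption 3 holds for every $j$. Suppose also that every variable has at least two non-descendants. Then, for every selection function, Algorithm 1 returns the true graph with probability tending to one, and $\sqrt n(\hat V-V)$ converges in law to a centered normal matrix.

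## 5 Discussion

Changes in noise variances can overcome hidden confounding and selection together. For normal confounders, selection costs one additional environment and one scalar per equation, and acyclicity generically removes all but two of these scalars.

The results have several limits. The idiosyncratic noise is normal, and selection acts through the observed variables in the same way in every environment. Uniqueness is proved among models satisfying Assumption 1. That class contains almost every parameter value for every confounder law, but we do not know whether the restriction on $\mathcal M'$ can be dropped. We also do not know whether four generic environments suffice for every confounder law. Estimation with non-normal confounders and finite-sample performance remain to be studied.

# Supplement

## S1 Preliminary lemmas

We use four classical results.

- **(F1)** An analytic subset of $\mathbb C^p$ has countably many irreducible components. Holomorphic functions extend across analytic sets of codimension at least two (Gunning and Rossi, 1965).
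- **(F2)** In one variable, an entire quotient of entire functions of order at most two has order at most two. If it has no zeros, it is the exponential of a polynomial of degree at most two (Levin, 1996).
- **(F3)** Marcinkiewicz's theorem: a characteristic function that is the exponential of a polynomial is normal (Lukacs, 1970).
- **(F4)** Sard's theorem: the critical values of a smooth map from a second countable manifold to $\mathbb R^d$ form a null set.

**Lemma S1.** Let $u=\gamma*N(\nu,\Sigma)$ with $\Sigma\succ0$, and suppose that $e^qu$ is integrable. Then $\Sigma^{-1}+S\succ0$. Put

$$\Sigma'=(\Sigma^{-1}+S)^{-1},\qquad L=\Sigma'\Sigma^{-1}=(I+\Sigma S)^{-1},\qquad R=SL.$$

Then $R$ is symmetric and

$$e^qu=\Psi_*(e^{\ell}\gamma)*\phi_{\Sigma'},$$

where $\Psi$ is affine with linear part $L$, and $\ell(x)+\frac12x^TRx$ is affine. If $\gamma$ is carried by $\ker S$, then

$$e^qu\propto(e^{b^Tx}\gamma)*N\bigl(\Sigma'(\Sigma^{-1}\nu+b),\Sigma'\bigr).$$

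*Proof.* By Tonelli's theorem, $y\mapsto e^{q(y)}\phi_\Sigma(y-x-\nu)$ is integrable for some $x$. This gives $\Sigma^{-1}+S\succ0$. Completing the square in $y$ gives the first formula, with $R=\Sigma^{-1}-\Sigma^{-1}\Sigma'\Sigma^{-1}=SL$. The second follows from $q(x+v)=q(v)+b^Tx$ for $x\in\ker S$. ∎

**Lemma S2.** Let $X$ have characteristic function $\varphi$. A vector $r$ is a normal direction of $X$ if and only if

$$r^T\nabla\varphi=\pi\varphi \tag{6}$$

in the sense of distributions, for a complex polynomial $\pi$ of degree at most two. The normal directions form a subspace, and one decomposition $G+W$ serves all of them. They are unchanged when an independent normal vector is added to $X$. For a normal direction $r$, the vector $\operatorname{cov}(G)r$ depends only on the law of $X$.

*Proof.* If $r^TW=0$, then (6) holds with $\pi(z)=ir^T\mathbb EG-z^T\operatorname{cov}(G)r$. Since $\varphi\neq0$ near zero, $\pi$ is unique, which gives the last claim. Condition (6) is linear in $r$. It is also unaffected by multiplying or dividing $\varphi$ by a normal characteristic function. It remains to construct one decomposition for the subspace $\mathcal R$ of vectors satisfying (6).

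Let $r\in\mathcal R$. Since $\varphi(-z)=\overline{\varphi(z)}$, we have $\pi(z)=i\mu-\beta^Tz+i\rho(z)$, with $\mu$ and $\beta$ real and $\rho$ a real quadratic form. Integrating (6) gives

$$\varphi(z+\tau r)=\varphi(z)\exp\int_0^\tau\pi(z+\sigma r)\,d\sigma .$$

At $z=0$, (F3) shows that $r^TX$ is normal. Both sides are therefore entire in $\tau$. Take $\tau=-i\theta$ with $\theta$ real. The inequality $|\varphi(z-i\theta r)|\le\varphi(-i\theta r)$ becomes

$$|\varphi(z)|\,e^{\theta\rho(z)}\le1\qquad\text{for all }\theta\in\mathbb R .$$

Hence $\rho$ vanishes near zero, and so everywhere.

Let $\mathcal R_0$ consist of the $r\in\mathcal R$ with $r^TX$ constant. Let the columns of $B$ be a basis of a complement of $\mathcal R_0$ in $\mathcal R$, and collect the corresponding vectors $\beta$ in a matrix $C$. For some real vector $\mu$,

$$\varphi(z+B\tau)=\varphi(z)\exp\bigl(i\mu^T\tau-z^TC\tau-\tfrac12\tau^TB^TC\tau\bigr).$$

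Taking $z$ in the range of $B$ shows that $B^TX$ is normal with covariance $\Lambda=B^TC\succ0$.

Put $G=C\Lambda^{-1}B^TX$ and $W=X-G$. The joint characteristic function of $(W,B^TX)$ at $(z,\tau)$ is $\varphi(\tilde z+B\tau)$, where $\tilde z=z-B\Lambda^{-1}C^Tz$. Since $C^T\tilde z=0$, it factorizes. Thus $W$ is independent of $G$, and $B^TW=0$. For $r\in\mathcal R_0$, the variable $r^TW$ is an independent summand of a constant and so is constant. Moving a point of the support of $W$ into $G$ gives $r^TW=0$ for all $r\in\mathcal R$. ∎

## S2 Proofs for Section 3

### S2.1 Proof of Proposition 1

Since $|\phi_\Sigma(y+iv)|=\phi_\Sigma(y)e^{v^T\Sigma^{-1}v/2}$, each $u_k$ is entire and satisfies

$$|u_k(y+iv)|\le Ce^{C\|v\|^2}. \tag{7}$$

If $U$ is normal, $u_0$ has no zeros. In general, choose one point on each irreducible component of the zero set of $u_0$. By (F1), there are countably many such points. It suffices to show that $u_1(\zeta)\neq0$ for almost every parameter value, at each chosen point $\zeta$.

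As a function of $m_1$, $u_1(\zeta)$ is the restriction of a nonzero entire function to a translate of $\mathbb R^p$. Its zero set is therefore null. As a function of $(t_{11},\dots,t_{1p})\in(0,\infty)^p$, it is real-analytic. For $T_1=\tau I$, dominated convergence gives

$$\tau^{p/2}u_1(\zeta)\to(2\pi)^{-p/2}|\det A|^{-1}\qquad(\tau\to\infty).$$

So this function is not identically zero, and its zero set is also null. ∎

### S2.2 Proof of Proposition 2

Take $q$ with $S=-\epsilon\mathbf 1\mathbf 1^T$ and $b=0$, for small $\epsilon>0$. Then $e^qu_k$ is proportional to a normal density with covariance

$$\Sigma'_k=T_k+\epsilon T_k\mathbf 1\mathbf 1^TT_k+O(\epsilon^2).$$

The matrices $\Sigma'_1-\Sigma'_0$ and $\Sigma'_2-\Sigma'_0$ are positive definite. They can therefore be written as $A'\Delta'_1A'^T$ and $A'\Delta'_2A'^T$, with $\Delta'_k$ positive and diagonal. Reorder and rescale so that $A'^{-1}$ has unit diagonal.

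Take $T'_0$ small, $T'_k=T'_0+\Delta'_k$, and $U'\sim N(0,A'^{-1}\Sigma'_0A'^{-T}-T'_0)$. Choose the $m'_k$ to match the means, and put $s'=se^{-q}\le1$. This model is equivalent to $\mathcal M$.

Here $A=I$ and $\Omega$ is diagonal, so (3) would force $\Sigma'_1-\Sigma'_0$ to be diagonal. Its off-diagonal entries are $\epsilon(t_{1i}t_{1j}-t_{0i}t_{0j})+O(\epsilon^2)\ne0$. ∎

### S2.3 Proof of Proposition 3

By (2), there are constants $\kappa_k>0$ with $u'_ku_0=\kappa_ku'_0u_k$ almost everywhere on $\{s>0\}$. This set has positive measure, so the identity holds on all of $\mathbb C^p$. The meromorphic function

$$\psi=\frac{u'_0}{u_0}=\frac{u'_k}{\kappa_ku_k}$$

is holomorphic outside the common zero set of the $u_k$. By Assumption 1 and (F1), it is entire. The same argument for $\mathcal M'$ shows that $1/\psi$ is entire.

Thus $\psi=e^g$ for an entire function $g$, which we take to be real on $\mathbb R^p$. By (7) and (F2), the restriction of $g$ to every complex line through zero is a polynomial of degree at most two. All homogeneous Taylor terms of $g$ of higher degree therefore vanish. The statement about $s'$ follows from $f_0=f'_0$. ∎

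### S2.4 Proof of Proposition 4

It suffices to show that every vector in the range of $S$ is a normal direction of $AU$. In case (a), every direction is normal.

**Case (b).** Let $\gamma$ be the law of $AW_*$, where $W_*$ is the rough summand. In this part of the proof, define $\Sigma_k$ by

$$u_k=\gamma*N(\nu_k,\Sigma_k),\qquad k=0,1.$$

Then $\Delta:=\Sigma_1-\Sigma_0\succ0$. Let $\Sigma'_k,L_k,R_k$ be given by Lemma S1.

*Step 1: the transformed mixing measures agree.* For a density $u$, let $\mathcal G(u)$ be the set of $\Xi\succ0$ such that $u=\eta*\phi_\Xi$ for some probability measure $\eta$. If $\Xi\in\mathcal G(u_k)$, then

$$|\mathcal F\gamma(z)|\le\exp\{-z^T(\Xi-\Sigma_k)z/2\}.$$

Roughness gives $\Xi\preceq\Sigma_k$. By Lemma S1 applied to $q$ and to $-q$, the map $\Xi\mapsto(\Xi^{-1}+S)^{-1}$ is an order-preserving bijection from $\mathcal G(u_k)$ onto $\mathcal G(u'_k)$. Hence $\Sigma'_k$ is the greatest element of $\mathcal G(u'_k)$.

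Put $\Xi_k=A'T'_kA'^T\in\mathcal G(u'_k)$. For some vector $\mu$,

$$\mathcal Fu'_1(z)=\mathcal Fu'_0(z)\exp\{iz^T\mu-\tfrac12z^T(\Xi_1-\Xi_0)z\}.$$

The matrix $\Sigma'_0+\Xi_1-\Xi_0\succeq\Xi_1$ is positive definite, so it belongs to $\mathcal G(u'_1)$ and is at most $\Sigma'_1$. Exchanging the indices 0 and 1 gives the reverse inequality. Thus $\Xi_1-\Xi_0=\Sigma'_1-\Sigma'_0$.

The mixing measures of $u'_0$ and $u'_1$ given by Lemma S1 are therefore translates of each other. Absorbing translations and constants, we obtain one probability measure $\gamma'$ with

$$\gamma'=(\Psi_k)_*(e^{\ell_k}\gamma),\qquad k=0,1. \tag{8}$$

Here $\Psi_k$ has linear part $L_k$, and $\ell_k$ has quadratic part $-\frac12x^TR_kx$.

*Step 2: expanding directions carry no variation.* The affine map $\Phi=\Psi_1^{-1}\Psi_0$ has linear part

$$P=L_1^{-1}L_0=I+\Delta R_0.$$

Since $R_1P=R_0$, we have $P^TR_1P-R_0=R_0\Delta R_0$. Thus (8) gives, for Borel sets $E$,

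$$\gamma(\Phi E)=\int_Ee^{\lambda}\,d\gamma,\qquad \lambda(x)=\tfrac12x^TR_0\Delta R_0x+\text{an affine function}. \tag{9}$$

Choose linear coordinates in which $\Delta=I$ and $R_0=\operatorname{diag}(r_1,\dots,r_p)$. We have $\Sigma'_1\succ\Sigma'_0$ and

$$\Sigma'_1-\Sigma'_0=L_1\Delta L_0^T=L_0P^{-1}\Delta L_0^T.$$

Hence all eigenvalues $1+r_j$ of $P$ are positive.

Suppose that $r_i>0$ and that $x_i$ is not $\gamma$-almost surely constant. Let $x_i^*$ be the fixed point of the $i$th coordinate of $\Phi$. Choose a bounded set $E$ of positive mass on which $|x_i-x_i^*|\ge\epsilon>0$. On $\Phi^nE$, the coordinates contribute to $\lambda$ as follows:

- the contribution of $x_i$ grows geometrically in $n$, uniformly;
- every other coordinate with $r_j\ne0$ contributes a quadratic that is bounded below;
- the coordinates with $r_j=0$ move by translation and contribute $O(n)$.

Hence $\lambda\ge\log2$ on $\Phi^nE$ for all large $n$. By (9), the masses $\gamma(\Phi^nE)$ are positive and eventually at least double at every step. This is impossible. So $v^Tx$ is $\gamma$-almost surely constant for every left eigenvector $v$ of $P$ with eigenvalue greater than one.

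*Step 3: contracting directions.* Inverting (8) gives relations of the same form with $\gamma$ and $\gamma'$ exchanged and with $(S,\Sigma_k,L_k)$ replaced by $(-S,\Sigma'_k,L_k^{-1})$. Step 2 therefore applies to $\gamma'$ and the matrix $L_1L_0^{-1}=L_0P^{-1}L_0^{-1}$.

The measures $\gamma'$ and $(\Psi_0)_*\gamma$ have the same null sets. It follows that $v^Tx$ is also $\gamma$-almost surely constant for left eigenvectors of $P$ with eigenvalue less than one. Thus $(P-I)x=\Delta L_0^TSx$ is $\gamma$-almost surely constant. So $SAW_*$ is constant, which proves case (b).

**Case (c).** Fix $A$, the law of $U$, $m_0$ and all $T_k$. Regard $u_k$ as a function of $\nu_k=Am_k$ for $k\ge1$.

*Step 1: the exceptional set.* Introduce the finite-dimensional parameter

$$\theta=\bigl(q,\ \Xi_0,\ (\nu_k,c_k,\mu_k,\Xi_k)_{k=1}^K\bigr).$$

Write $w_k=e^qu_k$ and define

$$F_k(\theta;y)=(w_k*\phi_{\Xi_0})(y)-c_k\{w_0*N(\mu_k,\Xi_k)\}(y),\qquad k=1,\dots,K.$$

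Call $\theta$ admissible if all $\Xi_k\succ0$, all $c_k>0$ and all $w_k$ are integrable.

Near an admissible point, the functions $F_k(\cdot;y)$ are smooth on a ball that does not depend on $y$, and they may be differentiated under the integral. To see this, translate the integration variable by $\nu_k$. Each integrand is then a fixed integrable function times the exponential of a quadratic. The coefficients of this quadratic are smooth in $\theta$, and its leading part stays negative definite. Let $\mathcal O$ be the union of these balls.

For each finite list of pairs $(k,y)$ with $y\in\mathbb Q^p$, consider the points of $\mathcal O$ where the listed functions $F_k(\cdot;y)$ vanish and have independent differentials. These points form a smooth submanifold. There are countably many lists. By (F4), the critical values of the projections of these submanifolds to $(\nu_1,\dots,\nu_K)$ form a null set. This is the exceptional set in (c).

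*Step 2: linearization.* Suppose that the true means avoid this set. The model $\mathcal M'$ gives an admissible $\theta$ at which every $F_k$ vanishes, with

$$\Xi_k=A'T'_kA'^T,\qquad \mu_k=A'(m'_k-m'_0).$$

Choose a list whose differentials at $\theta$ form a basis for the span of all $dF_k(\cdot;y)$ with $y\in\mathbb Q^p$. The projection of the corresponding submanifold is a submersion at $\theta$. Hence every $(\dot\nu_1,\dots,\dot\nu_K)$ extends to a direction $\dot\theta$ that annihilates $dF_k(\cdot;y)$ for all $k$ and all rational $y$. By continuity, this holds for all $y$.

Write $\dot q(x)=-\frac12x^T\dot Sx+\dot b^Tx$. Using $F_k=0$, the differentiated equation reads

$$\bigl[\{\dot q-(S\dot\nu_k)^Tx\}w_k\bigr]*\phi_{\Xi_0}-c_k(\dot q\,w_0)*N(\mu_k,\Xi_k)=Q_k(\nabla)(w_k*\phi_{\Xi_0}).$$

The polynomial $Q_k$ has degree at most two. It collects the terms from $\dot c_k,\dot\mu_k,\dot\Xi_0,\dot\Xi_k$ and the remaining terms from $\dot\nu_k$.

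All terms are tempered distributions. Put $\varphi=\mathcal Fw_0$. Then

$$\mathcal Fw_k=c_kg_k\varphi,\qquad g_k(z)=\exp\{iz^T\mu_k-\tfrac12z^T(\Xi_k-\Xi_0)z\}.$$

Take Fourier transforms and divide by $c_k\mathcal F\phi_{\Xi_0}$ to obtain

$$\{\dot q(-i\nabla)+i(S\dot\nu_k)^T\nabla\}(g_k\varphi)-g_k\,\dot q(-i\nabla)\varphi=Q_k(-iz)g_k\varphi .$$

By Leibniz's rule, the second derivatives of $\varphi$ cancel. After division by $g_k$, we are left with

$$\bigl[\dot S\{i\mu_k-(\Xi_k-\Xi_0)z\}+iS\dot\nu_k\bigr]^T\nabla\varphi=\pi_k\varphi,\qquad \deg\pi_k\le2. \tag{10}$$

*Step 3: cancellation.* The $T'_k$ are diagonal, so the $K\ge2p+1$ pairs $(\mu_k,\Xi_k-\Xi_0)$ lie in a space of dimension $2p$. Choose $\alpha_1,\dots,\alpha_K$, not all zero, with

$$\sum_k\alpha_k(\mu_k,\Xi_k-\Xi_0)=0.$$

The corresponding combination of the equations (10) eliminates $\dot S$. It gives (6) with $r=S\sum_k\alpha_k\dot\nu_k$. Since the $\dot\nu_k$ are arbitrary, Lemma S2 shows that every vector in the range of $S$ is a normal direction of $u'_0$, and hence of $A'U'$.

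Consequently $u'_0=\gamma'*N(\nu,\Sigma)$ for some $\Sigma\succ0$ and some $\gamma'$ carried by $\ker S$. By Lemma S1 applied to $-q$, the density $u_0$ has the same form. Lemma S2 now shows that the range of $S$ consists of normal directions of $AU$. ∎

### S2.5 Proof of Proposition 5

Return to the notation of Section 3.3. We have $u_k=\gamma*N(\nu_k,\Sigma_k)$, where the law $\gamma$ of $AW$ is carried by $\ker S$. Lemma S1 gives

$$u'_k=\tilde\gamma*N(\nu'_k,\Sigma'_k),\qquad \Sigma_k'^{-1}=\Sigma_k^{-1}+S,$$

where $\tilde\gamma\propto e^{b^Tx}\gamma$ does not depend on $k$. Comparing characteristic functions near zero yields $\Sigma'_k-\Sigma'_0=A'\Delta'_kA'^T$, with $\Delta'_k=T'_k-T'_0$.

Put $\tilde\Omega=A'^{-1}\Sigma'_0A'^{-T}$ and $\tilde H=A'\tilde\Omega=\Sigma'_0A'^{-T}$. Since $\Sigma_0'^{-1}-\Sigma_k'^{-1}=M_k^{-1}$, the matrices $\Delta'_1,\Delta'_2,\Delta'_3$ are invertible. The calculation (4) gives

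$$H(\Omega^{-1}+\Delta_k^{-1})H^T=\tilde H(\tilde\Omega^{-1}+\Delta_k'^{-1})\tilde H^T,\qquad k=1,2,3.$$

Both $H$ and $\tilde H$ therefore diagonalize the matrix in (5), whose eigenvalues are distinct. After reordering and rescaling the columns of $A'$, we may assume that $\tilde H=H$. This operation keeps each $\Delta'_k$ diagonal. Then

$$D:=\tilde\Omega^{-1}-\Omega^{-1}=\Delta_1^{-1}-\Delta_1'^{-1}$$

is diagonal, and $A'=H\tilde\Omega^{-1}=A(I+\Omega D)$.

Moreover, $\Sigma'_0=\Sigma_0+HDH^T$, so

$$S=-\Sigma_0'^{-1}HDH^T\Sigma_0^{-1}=-A'^{-T}DA^{-1}.$$

Now $SAW=0$ gives $DW=0$. Hence $\delta_j\ne0$ implies $j\in J$.

Finally, $A'^{-1}AW=(I+\Omega D)^{-1}W=W$. Under $u'_0$, the vector $A'^{-1}Y$ is thus the sum of a normal vector with covariance $\tilde\Omega$ and an independent vector whose $j$th coordinate vanishes whenever $\delta_j\ne0$. The last claim follows from Lemma S2 and $A'\tilde\Omega=H$. ∎

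### S2.6 Proof of Theorem 1

Part (i) follows from Propositions 3–5. If $J=\emptyset$, then $D=0$ and hence $S=0$, which gives the form of $s'$.

For part (ii), transfer a small multiple of $I$ from every $T_k$ to $\operatorname{cov}(G)$. This leaves $\Omega$ and all $u_k$ unchanged and makes $\Omega-T_0$ positive definite. Define

$$A'=A(I+\Omega D),\qquad \tilde\Omega=(\Omega^{-1}+D)^{-1},\qquad \Delta'_k=\Delta_k(I-D\Delta_k)^{-1},$$

and $\Sigma'_k=A'(\tilde\Omega+\Delta'_k)A'^T$. By (4),

$$\Sigma_k'^{-1}-\Sigma_k^{-1}=S:=-A'^{-T}DA^{-1}$$

for $k=0$ and whenever $\Delta_k$ is invertible. By continuity, it holds for every $k$.

For small $D$, the matrices $T'_k=T_0+\Delta'_k$ and $\tilde\Omega-T_0$ are positive definite. Let $U'$ be the sum of $W$ and an independent $N(0,\tilde\Omega-T_0)$ vector. Choose $m'_k$ so that $A'm'_k=\Sigma'_k\Sigma_k^{-1}\nu_k$.

Since $DW=0$, we have $A'W=AW$ and $SAW=0$. Lemma S1 gives $u'_k\propto e^qu_k$ with $b=0$. The zero sets are unchanged, so Assumption 1 holds for the new model.

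If $D\succeq0$, then $\Sigma'_0\succeq\Sigma_0$ and $S\preceq0$, so $s'=se^{-q}$ takes values in $[0,1]$. If $s$ has bounded support, a positive multiple of $se^{-q}$ does so for any $D$. Rescaling the equations so that $A'^{-1}$ has unit diagonal completes the construction. ∎

### S2.7 Proof of Theorem 2

In part (i), let $\mathcal E$ be the set of all variables. In part (ii), let $\mathcal E$ consist of the variables with at least two non-descendants. This set is closed under taking descendants, and it contains all but the first two variables of any topological order.

We claim that for each $j\in\mathcal E$, some column $a'_{\sigma(j)}$ is a multiple of $a_j$. By (3), this holds when $\delta_j=0$, which covers part (i). In part (ii), suppose that $\delta_j\neq0$. By Proposition 5, $\sigma(j)\in J'$, and $a_j$ is a multiple of $a'_{\sigma(j)}+\delta h'_{\sigma(j)}$ for some $\delta\ne0$. Under the second alternative of Assumption 3, this vector has at most one zero entry, whereas $a_j$ has at least two. So the first alternative holds, and the claim follows.

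The rest is the permutation argument of Shimizu et al. (2006). In acyclic models, $A$ and $A'$ have unit diagonal. Hence $A_{\sigma(j),j}\ne0$, and $\sigma(j)$ is either $j$ or a descendant of $j$. The injection $\sigma$ thus permutes $\mathcal E$, and acyclicity forces it to be the identity. Therefore $a'_j=a_j$ for $j\in\mathcal E$.

These columns span the coordinate subspace indexed by $\mathcal E$, and both $A^{-1}$ and $A'^{-1}$ send $a_j$ to $e_j$. The two inverses therefore agree on that subspace. Thus $V'_{ji}=V_{ji}$ for all $j\in\mathcal E$ and all $i$. ∎

## S3 Proof of Theorem 3

By (2), the logistic regression is correctly specified. Each $f_k$ is bounded by a multiple of a normal density, so the regressors have all moments. They are linearly independent because $Y$ has a density. Standard likelihood theory shows that the fitted coefficients are root-$n$ consistent and asymptotically normal. The same then holds for $\hat M_1,\hat M_2,\hat M_3$.

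The matrix in (5) has simple real eigenvalues, and its eigenvectors have nonzero entries. Near the true parameter, $\hat H$ and the $r_{ij}$ are therefore smooth functions of the $\hat M_k$.

Label the columns so that the limit of the $j$th column of $\hat H$ is $\kappa_jh_j$. By (4), $M_1H^{-T}=A+H\Delta_1^{-1}$, so

$$r_{ij}=\kappa_j^{-2}\Bigl(\frac{A_{ij}}{H_{ij}}+\frac1{t_{1j}-t_{0j}}\Bigr)+O_p(n^{-1/2}).$$

Each column of $A$ has at least two zeros, and its nonzero ratios are distinct. Hence $N_j=\{i:A_{ij}=0\}$ for all $j$ with probability tending to one.

On this event, $\tilde A$ is a smooth function of the $\hat M_k$, and its $j$th column has limit $a_j/\kappa_j$. With probability tending to one it also has the zero pattern of $A$, so by acyclicity exactly one ordering of its columns gives a nonzero diagonal.

It follows that, with probability tending to one, $\hat V$ equals a fixed smooth function of the $\hat M_k$ whose value at the truth is $V$. The delta method gives asymptotic normality. Since $n^{-1/2}=o(n^{-1/3})$ and $n^{-1/3}\to0$, the final threshold recovers the edge set. ∎
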